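\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Km}{K\!m}
\newcommand{\KM}{K\!M}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Et}{\widehat{\mathbf{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\para}[1]{\par\medskip\noindent{\bfseries\boldmath #1.}\ }
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\title{\bf Monotone Complexity Can Exceed\\ A Priori Complexity by $\Omega((\log\log n)^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The monotone complexity $\Km(x)$ is the length of the shortest program whose output starts with $x$. The a priori complexity $\KM(x)=-\log M(x)$ takes all such programs into account. Levin conjectured that the two agree within a constant. G\'acs refuted this, and Day showed that on binary strings of length $n$ the difference can reach $(1-o(1))\log\log n$. We prove that it can reach $\Omega((\log\log n)^2)$. So Day's bound does not have the right order of growth, and the weight of the shortest program does not approximate Solomonoff's prior $M$ within any factor polylogarithmic in the length. The proof reduces the allocation of programs to a stopping problem on a single path, which we analyze by an entropy argument.
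\end{abstract}

\section{Introduction}

Solomonoff's predictor \cite{Sol64} weighs every program that reproduces the data seen so far. The resulting prior $M$ predicts well in all computable environments \cite{Sol78}. Occam's razor suggests keeping only the shortest program, which gives $m=2^{-\Km}$. Hutter \cite{Hut06} compared the two predictors and found that $m$ can fail where $M$ succeeds, although the priors are close.

How close they are has been a question since Levin introduced $\Km$ \cite{Lev73}. The difference $\Km-\KM$ is the cumulative logarithmic loss of $m$ in excess of that of $M$. It is also the error term of the coding theorem for sequences: it measures what is lost when the probability of a string must be realized by a single program.

\para{Earlier work}
The difference is nonnegative, and it is $O(\log n)$ on strings of length $n$ \cite{SUV17}. Levin showed that it is bounded along every sequence that is random for a computable measure, and conjectured that it is bounded everywhere. G\'acs \cite{Gac83} disproved the conjecture, with a very slowly growing bound for the binary alphabet. Day \cite{Day11} proved that for every $c<1$ there are infinitely many binary strings $x$ with
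\[
 \Km(x)-\KM(x)>c\log\log\ell(x).
\]
Shen, Uspensky and Vereshchagin \cite{SUV17} present this result in the form $\log\log n-O(\log\log\log n)$. To our knowledge no larger lower bound in terms of the length has been published.

\para{Aim and conclusion}
We ask whether $\log\log n$ is the true order of the difference, and show that it is not: the difference can be of order $(\log\log n)^2$. Equivalently, $M(x)/m(x)$ can be as large as $(\log n)^{\Omega(\log\log n)}$. We do not prove a matching upper bound.

The formulation as an allocation game, and the idea of accumulating unusable space over many layers of a tree, are due to G\'acs and Day. We use the client--server language of \cite{SUV17}. In their strategies, space becomes unusable because later requests are too coarse to fit into it. Our strategy uses a different mechanism, which creates uncertainty about whether a subtree will be visited again.

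\para{Contents}
{\em Section~\ref{secSetup}} fixes notation. {\em Section~\ref{secMain}} states the result and describes the proof. {\em Section~\ref{secGames}} reduces it to a bound on wasted space in a finite game. {\em Section~\ref{secOrder}} defines a random order of requests for that game. {\em Section~\ref{secStop}} solves the stopping problem that this order induces on one path. {\em Section~\ref{secWaste}} derives the bound on wasted space. {\em Section~\ref{secOpen}} lists open problems.

\section{Notation and Setup}\label{secSetup}

\para{Strings and complexities}
Strings are binary, $\ell(x)$ is the length of $x$, and $\log$ has base 2. Two strings are incomparable if neither extends the other. Fix a universal monotone machine $U$, and write $U(p)=x*$ if its output on program $p$ starts with $x$. Then
\[
 \Km(x)=\min\{\ell(p):U(p)=x*\},\qquad M(x)=\sum_{p}2^{-\ell(p)},
\]
where the sum is over the minimal $p$ with $U(p)=x*$. Put $m=2^{-\Km}$ and $\KM=-\log M$. We use two facts. Programs for incomparable strings are incomparable. Every enumerable semimeasure $\nu$ satisfies $\nu=O(M)$ \cite{ZL70}.

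\para{Intervals and averages}
A dyadic interval has the form $[i2^k,(i+1)2^k)$ with integers $i,k$. We write $|\cdot|$ for both cardinality and Lebesgue measure, $\avg$ for a uniform average, and $\one[\cdot]$ for an indicator.

\para{Parameters}
Throughout, $b$ is a sufficiently large multiple of 40, and
\begin{gather*}
 B=2^b,\qquad q=B^{-3},\qquad G=2^{b^2/200},\qquad \delta_0=2^{-b^2/40},\qquad \eps=2^{-B^7},\\
 h_0=B^5,\qquad H=h_0+\log(8G),\qquad T=B^H,\qquad \log\Delta=2^{B^7}.
\end{gather*}
Note that $H\le2B^5$ and $T\le 2^{B^6}$. The constants are not optimized. What matters is that $G$ grows faster than every power of $B$.

\para{Trees and windows}
The levels of a tree are numbered from the root, and {\em above} means closer to the root. A {\em window of type $h$} is a set of levels $\{iB^h,\dots,(i+1)B^h-1\}$. Its first level is its {\em top}. A window of type $h\ge1$ consists of $B$ {\em subwindows} of type $h-1$.

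\section{Separation of $\Km$ from $\KM$}\label{secMain}

\begin{theorem}[Separation]\label{thMain}
For every string $y$ and all sufficiently large $n$, there is an extension $x$ of $y$ with $\ell(x)\le n$ and
\[
 \Km(x)-\KM(x)\ \ge\ 2^{-15}(\log\log n)^2 .
\]
\end{theorem}

\begin{corollary}[Shortest program versus mixture]\label{corMain}
$(a)$ There is no $k$ such that $M(x)/m(x)=O((\log\ell(x))^k)$.
$(b)$ For a comeager set of infinite sequences $\omega$, there are infinitely many $n$ with
\[
 \sum_{t=1}^n\log\frac{M(\omega_t|\omega_{<t})}{m(\omega_t|\omega_{<t})}\ \ge\ 2^{-15}(\log\log n)^2 .
\]
\end{corollary}

\para{Remarks}
Conditional values are ratios of priors, as in \cite{Hut06}, so the sum in $(b)$ equals $\Km(\omega_{1:n})-\KM(\omega_{1:n})$. Part $(a)$ is immediate from the theorem. For $(b)$, the theorem shows that for each $n_0$ the sequences satisfying the inequality for some $n\ge n_0$ form a dense open set. The results extend to larger alphabets by using only two letters.

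\para{Proof ideas}
Programs correspond to intervals. A machine that keeps $m\ge M/G$ must give each node of a tree a contiguous interval while the weights grow. We show that a tree of depth $T$ forces it to waste a fraction $\eps$ of the weight, and then stack about $G/\eps$ such trees.

The weight arrives in repeated sweeps, in which subtrees are skipped at random. A node's interval is too long to be filled in one sweep, so it has holes. If the descendant for which a hole was kept is skipped, the machine has a choice. It can give the hole to another subtree, which ruins the intervals of the nodes in between. Or it can wait, and risk that the descendant never returns. We show that, unless it gives up almost all levels, a fraction $2^{-B^{O(1)}}$ of the holes stays open. Here ``almost all'' means all but a fraction $2^{-\Omega(b^2)}$, and $b$ is of order $\log\log n$.

\section{Reduction to Wasted Space}\label{secGames}

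\para{The allocation game}
Let $W$ be a power of 2. The client makes at most $W$ moves, each a string of length at most $2^{B^9}$. Let $a(x)$ be the number of moves so far that extend $x$. After each move, the server must ensure that every $x$ with $a(x)\ge1$ owns a dyadic subinterval of $[0,GW)$ of length at least $a(x)$. Intervals are never taken back, and intervals of incomparable strings must be disjoint. The client wins if the server cannot comply. Intervals shorter than 1 are of no use, so the game is finite.

\para{The filling game}
This game is played on the complete $\Delta$-ary tree of depth $T$, with a parameter $0<\gamma\le G$. The client presents distinct leaves one at a time. The server answers each leaf by covering a new part of the real line, called the {\em cells} of the leaf. This part is a finite union of half-open intervals of total length $\gamma$.

Eventually the client stops. Call a node $x$ of level $j<T$ {\em full} if at least half of its leaves have been presented. For each full node the server names a dyadic interval $I_x$ of length
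\[
 \lambda_j=\Delta^{T-j}/2 .
\]
The interval $I_x$ may meet only cells of leaves below $x$, and named intervals of the same level must be disjoint. The {\em waste} is the measure of the uncovered part of $\bigcup_xI_x$.

\begin{theorem}[Waste]\label{thWaste}
Against every deterministic server in the filling game, some sequence of leaves forces waste at least $\eps\Delta^T$.
\end{theorem}

The proof occupies Sections~\ref{secOrder}--\ref{secWaste}. We first derive Theorem~\ref{thMain}.

\begin{lemma}[Stacking]\label{lemStack}
For some $W$ computable from $b$, the client has a winning strategy in the allocation game.
\end{lemma}

\para{Proof}
Put $W_i=\Delta^{Ti}$ and $\gamma_i=1+i\eps$. Let $i^*\le G/\eps$ be least with $\gamma_{i^*}>G$, and take $W=W_{i^*}$. If the client has no winning strategy, then the server has a deterministic one. Fix it.

We prove the following for $i\le i^*$. If $a(y)=0$, the client can make $W_i$ moves, each extending $y$ by at most $i(1+T\log\Delta)$ bits, after which the intervals owned by extensions of $y$ cover measure at least $\gamma_iW_i$. For $i=0$, play $y$.

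For the step from $i$ to $i+1$, encode two copies of the $\Delta$-ary tree, below $y0$ and below $y1$. Play the filling game on the first copy, with $\gamma=\gamma_i$ and unit of length $W_i$. To present a leaf $z$, apply the induction hypothesis at $z$. As the cells of $z$, take the leftmost part of measure $\gamma_iW_i$ of the set it provides. At the end, each full node of level $j$ owns an interval of length at least $\lambda_jW_i$. Name a dyadic subinterval of exactly this length. The disjointness rule of the allocation game makes all these answers legal.

By Theorem~\ref{thWaste}, some sequence of leaves forces waste $\eps\Delta^TW_i$. Play it. Then apply the induction hypothesis at leaves of the second copy, until $\Delta^T$ leaves have been used in total. The sets obtained there are disjoint from everything in the first copy. The covered measure is at least $(\gamma_i+\eps)\Delta^TW_i=\gamma_{i+1}W_{i+1}$.

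For $i=i^*$ and empty $y$, the moves have length at most $2^{B^9}$, and the covered measure exceeds $GW$. This is a contradiction.\qed

\para{Proof of Theorem~\ref{thMain}}
For each admissible $b$, find a winning strategy of the client by exhaustive search. Let it play against the following server. Identify a program $p$ with the corresponding dyadic subinterval of $[0,GW)$, of length $GW2^{-\ell(p)}$. After each move, search until every $x$ with $a(x)\ge1$ has a program for $y1^b0x$ whose interval has length at least $a(x)$. Assign these intervals. Such a reply is always legal, so one of the searches never ends. For the final weights $a$ there is therefore an $x$ with $a(x)\ge1$ and
\[
 \Km(y1^b0x)>\log(GW/a(x)).
\]
The values $\nu(y1^b0x)=2^{-b-1}a(x)/W$, taken over all admissible $b$, extend to one enumerable semimeasure. Hence
\[
 \KM(y1^b0x)\le b+\log(W/a(x))+O(1),
\]
where the constant does not depend on $b$. The difference of the two complexities is at least $b^2/200-b-O(1)$, and the string has length at most $2^{B^{10}}$. Now take the largest admissible $b$ with $10b\le\log\log n$.\qed

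\section{A Random Order of Requests}\label{secOrder}

Number the children of each node of the $\Delta$-ary tree by strings of $\log\Delta$ bits. {\em Bit $h$} of a node is the $h$-th bit of its number.

\para{Calls}
Let $z$ be a node whose level is the top of a window of type $h$. Its descendants $B^h$ levels further down are its {\em exits}. The procedure $\mathrm{Call}(h,z,f)$ applies an action $f$ to some of the exits, at most once to each.

The call first tosses a fresh coin. With probability $q$ it is {\em skipped} and does nothing. Otherwise:
\begin{itemize}
\item If $h=0$, it applies $f$ to the children of $z$ in order.
\item If $h\ge1$, it makes four {\em sweeps}. Each sweep is $\mathrm{Call}(h-1,z,f_1)$, where
\[
 f_i(y)=\mathrm{Call}(h-1,y,f_{i+1})\qquad(1\le i<B).
\]
The action $f_B(y)$ applies $f$ to $y$ if this has not yet been done in the present call and bit $h$ of $y$ matches the sweep. Bit 0 matches sweeps 1 and 2, and bit 1 matches sweeps 3 and 4.
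\end{itemize}
The client runs $\mathrm{Call}(H,\text{root},f)$, where $f$ presents a leaf.

A potential call is identified by its type, its node, and the sweep numbers of the enclosing calls. Each is executed at most once, and each has its own independent coin. There are $4^{H-h}$ potential calls of type $h$ at a node whose level is the top of a window of type $h$. A call goes {\em through} $x$ if its node is $x$ or an ancestor of $x$, and its window contains the level of $x$. Leaves below $x$ are presented only during calls through $x$, and this holds for each type separately.

\begin{lemma}[Properties of the order]\label{lemOrder}
Let $x$ be a node of level $j<T$.
\begin{itemize}
\item[$(a)$] Every leaf is presented with probability at least $1-2q$.
\item[$(b)$] During one call of type $h_0$ through $x$, at most $\Delta^{T-j}/(8G)$ leaves below $x$ are presented.
\item[$(c)$] After such a call, all further leaves below $x$ are presented during at most $3(H-h_0)$ calls through $x$, of types between $h_0$ and $H-1$.
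\end{itemize}
\end{lemma}

\para{Proof}
$(a)$ A call of type 0 misses a given exit with probability $q$. If the probability is at most $2q$ for type $h-1$, then each of the two matching sweeps of a call of type $h$ misses with probability at most $2qB$, independently. The total is at most $q+(2qB)^2\le2q$.

$(b)$ For each $h_0<h\le H$, the current sweep of the enclosing call of type $h$ fixes bit $h$ of one node on the way from $x$ to the leaf, strictly below $x$. This fixes $H-h_0=\log(8G)$ distinct bits.

$(c)$ Each enclosing call has at most three sweeps left. Each of these sweeps contains at most one call of the next smaller type through $x$.\qed

\section{A Stopping Problem}\label{secStop}

Fix $h_0\le h\le H$, and consider the potential calls that a call of type $h$ makes along one path. They form a tree. The root call has a window of type $h$. Every call of positive type has four sweeps, and every sweep has $B$ calls, one for each subwindow from top to bottom. List all calls in preorder. Each is skipped with probability $q$, independently.

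A call is {\em blocked} if it is skipped, or if it has positive type and each of its sweeps contains a blocked call. The root call is {\em open}. Any other call is open if its parent is open and not skipped, and no earlier call of the same sweep is blocked.

A {\em rule} reads the coins in the order of the list. It may stop just after reading the coin of an open call $c$. It then saves all levels above the window of $c$. If $c$ has type 0 and is not skipped, it also saves the level of $c$. All other levels are {\em lost}. A rule that never stops loses all levels.

{\em Marks} are random variables $s_j\in\{0,1\}$, one for each level of the root window, such that $s_j$ depends only on coins of calls whose top is at most $j$. We call $j$ marked if $s_j=1$. Marks may depend on coins that come late in the list.

\begin{theorem}[Stopping]\label{thStop}
For all marks and every rule,
\[
 \E\avg_j s_j\ \le\ \delta_0+2^{B^6}\,\E\avg_j s_j\one[j\text{ is lost}].
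\]
\end{theorem}

\para{Remarks}
The marks will indicate the levels at which an interval has its holes filled, and stopping will mean filling one particular hole. The theorem says that a rule cannot protect a fraction $\delta_0$ of the levels almost perfectly. The proof shows that marks of this density are sensitive to only $B^{O(1)}$ skips in total. All other calls can be blocked at a small cost in probability, while marked levels remain below the point where the rule may stop.

\subsection{Tasks and their composition}

A {\em slot} is a call or a sweep, together with all calls inside it. A {\em task} $X=(S,w)$ consists of a slot $S$ and a window $w$ of some calls in $S$. Its {\em inner} calls and coins are those in $S$ whose window is contained in $w$. A task also has a set of {\em known} coins, none of them inner. We write $\E_X$ for expectation given the known coins.

A rule for $X$ may use the known coins, and reads the inner coins in order. All calls in $S$ with window $w$ count as open. The {\em density} and the {\em value} of $X$ are
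\[
 \delta_X=\E_X\avg_{j\in w}s_j,\qquad
 V_X=\min_{\text{rules}}\E_X\avg_{j\in w}s_j\one[j\text{ is lost}].
\]
Neither depends on coins of calls whose window lies below $w$.

The {\em root task} consists of the root call and its window, with no known coins. Subtasks are formed as follows. Let $S'$ be an inner call of $X$ with window $v$, or a sweep of such a call, and let $u\subsetneq v$ be a window. The known coins of the {\em subtask} $(S',u)$ are the known coins of $X$, and all inner coins of $X$ up to the end of $S'$ except the inner coins of $(S',u)$.

\begin{lemma}[Composition]\label{lemComp}
Let $X=(S,w)$ be a task and $v\subseteq w$ a window. Let $S_1,\dots,S_t$ be, in order, either all inner calls with window $v$ or all sweeps of these calls. Let $u_1,\dots,u_t\subsetneq v$ be disjoint windows of size $\lambda|w|$, each above the preceding one. Then the subtasks $X_k=(S_k,u_k)$ satisfy
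\[
 V_X\ \ge\ \E_X\prod_{k=1}^t\lambda V_{X_k}.
\]
\end{lemma}

\para{Proof}
Fix a rule $\sigma$ for $X$, with loss $\Lambda=\avg_{j\in w}s_j\one[j\text{ is lost}]$. Let $A_k$ be the event that $\sigma$ has not stopped by the end of $S_{k-1}$ and that, for every $l<k$, all calls in $S_l$ with window $u_l$ are blocked. The event $A_1$ is certain. For $k\le t$, the event $A_k$ is determined by the known coins of $X_k$.

A call whose window contains $u$ is blocked whenever all calls in it with window $u$ are blocked. So on $A_k$, no call below $u_k$ is open between the end of $S_{k-1}$ and the end of $S_k$, unless some call in $S_k$ with window $u_k$ has already turned out not to be blocked. Likewise, on $A_{t+1}$ no call after $S_t$ is open.

On $A_k$, define a rule $\sigma_k$ for $X_k$ by simulating $\sigma$. If $\sigma$ stops at an inner call of $X_k$, so does $\sigma_k$. If $\sigma$ stops elsewhere, $\sigma_k$ never stops. There is one exception. Suppose that, before $\sigma$ has stopped, an unskipped call of type 0 at the last level of $u_k$ is open in $X_k$. Then $\sigma_k$ stops there and loses nothing.

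Every call with window $u_k$ that is not blocked contains such a call of type 0. So if the exception does not occur, either $A_{k+1}$ holds or $\sigma$ stops by the end of $S_k$. In the latter case it stops at an inner call of $X_k$, at a call above $u_k$, or at a call whose window strictly contains $u_k$. In the last two cases it loses all of $u_k$. Hence the loss $\Lambda_k\le1$ of $\sigma_k$ satisfies $\Lambda\ge\lambda\Lambda_k$ on $A_k\setminus A_{k+1}$. For $k=t$ this holds on all of $A_t$.

We show by downward induction that
\[
 \E_{X_k}\Lambda\ge\E_{X_k}\prod_{l\ge k}\lambda V_{X_l}\qquad\text{on }A_k .
\]
The case $k=t$ has just been proved. For $k<t$, put $\zeta=\E_{X_k}\prod_{l>k}\lambda V_{X_l}\le1$. This product does not depend on the inner coins of $X_k$, since $u_k$ lies below every $u_l$ with $l>k$. Given the known coins of $X_k$, the event $A_{k+1}$ depends only on its inner coins. The two are therefore conditionally independent, and
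\[
 \E_{X_k}\Lambda\ \ge\ \lambda\,\E_{X_k}\big[\Lambda_k(1-\one[A_{k+1}])\big]+\zeta\,\E_{X_k}\one[A_{k+1}]
 \ \ge\ \lambda\zeta\,\E_{X_k}\Lambda_k\ \ge\ \lambda\zeta V_{X_k}.
\]
The case $k=1$ gives the lemma.\qed

\subsection{Hard tasks are few}

Put
\[
 D=b/8,\qquad r=16^D=\sqrt B,\qquad \eta=\delta_0B^{-13},\qquad \eta'=\eta B^{-5}.
\]
The type of a task is the type of its window. Let $X$ have window $w$ of type $g\ge D$. We use two kinds of subtasks.
\begin{itemize}
\item A {\em test} of $X$ is a subtask $(S,u)$ where $u$ has type $g-d$ for some $1\le d\le D$, and $S$ is a sweep of a call of type $g-d+1$. It contains just one call with window $u$. We call the coin of this call the coin of the test.
\item If $g\ge3D$, a {\em child} of $X$ is a subtask $(S,u)$ where $S$ is a call of type $g-D$ and $u$ has type $g-2D$.
\end{itemize}
The root task and its iterated children are the {\em regular} tasks. A regular task contains at most $4^D$ calls with its own window. So at most $r$ of its tests or children have any given window, and at most $2r$ of its tests contain any given level.

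A test $Y$ with window $u$ is {\em critical} if
\[
 \E_Y\avg_{j\in u}s_j\one[\text{its call is skipped}]\ <\ q\,\delta_Y/2 .
\]
If the call is skipped, every rule loses all of $u$. Hence
\begin{equation}\label{eqTest}
 V_Y\ge q\,\delta_Y/2\qquad\text{if $Y$ is not critical.}
\end{equation}

For a task $X$ with window $w$, and a random function $f$ of the level, define the expectation at a random marked level by
\[
 \Et_Xf=\delta_X^{-1}\,\E_X\avg_{j\in w}s_jf(j).
\]
We set this to 0 if $\delta_X=0$. A regular task $X$ is {\em hard} if
\[
 \Et_X[\text{number of critical tests of $X$ containing }j]>1/4 .
\]
Let $\beta_X=0$ if $X$ is not hard, and $\beta_X=1+B^4\one[\delta_X<\eta]$ if it is. Finally, let
\[
 N_X=\Et_X\sum_{Y\ni j}\beta_Y ,
\]
where $Y$ ranges over $X$ and those of its iterated children whose window contains $j$. By the tower property,
\begin{equation}\label{eqN}
 N_X=\beta_X+\Et_X\sum_{\text{children }Y\ni j}N_Y .
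\end{equation}

\begin{lemma}[Entropy bound]\label{lemEnt}
If the root task has density $\delta\ge\delta_0$, then $N_{\rm root}\le B^4$.
\end{lemma}

\para{Proof}
For each level $j$ we expose the coins in a particular order, defined recursively for the regular tasks $X$ containing $j$. Go through the inner coins of $X$ in the order of the list, with one change. On reaching the call $S$ of a child $(S,u)$ with $j\in u$, expose the coin of $S$ first. Then expose the other coins of $S$ that are not inner coins of the child. Then treat the child recursively.

Coins of calls below $j$ do not affect $s_j$. Apart from these, the coins exposed at the start of a regular task containing $j$ are exactly its known coins. The same holds just before the coin of a test containing $j$. Different tests have different coins.

Let $y_j$ be the conditional expectation of $s_j$ given the exposed coins, and let $\phi(y)=y\ln(1/y)$. Since $\phi$ is concave, $\phi(y_j)$ is a nonnegative supermartingale. Consider the coin of a test $Y$ with window $u$. Let $q_j$ be its conditional skip probability given also $s_j=1$. The expected decrease of $\sum_{j\in u}\phi(y_j)$ at this coin is
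\[
 \sum_{j\in u}y_j\,\mathrm{kl}(q_j\|q)\ \ge\ |u|\,\delta_Y\,\mathrm{kl}(\bar q\|q).
\]
Here $\mathrm{kl}$ is the binary relative entropy in nats, $\bar q$ is the $y_j$-weighted mean of the $q_j$, and we used convexity. If $Y$ is critical, then $\bar q<q/2$, so $\mathrm{kl}(\bar q\|q)\ge(q-\bar q)^2/(2q)\ge q/8$. The initial average of $\phi(y_j)$ is at most $\phi(\delta)$. Summing over the tests of all regular tasks gives
\begin{equation}\label{eqCrit}
 \Et_{\rm root}[\text{number of critical tests containing }j]\ \le\ 8B^3\ln(1/\delta).
\end{equation}

Now fix a window $w$ of regular tasks. The regular tasks with this window occur in the same order, and with the same exposed coins, for all $j\in w$. At the start of the first one with density below $\eta$, we have $\sum_{j\in w}\phi(y_j)\le|w|\phi(\eta)$. This bounds the expected decrease from then on. There are at most $H$ types of windows. So if \eqref{eqCrit} counts only tests of regular tasks with density below $\eta$, its right side can be replaced by $8B^3H\phi(\eta)/\delta$.

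By definition, $\beta_X$ is at most $4(1+B^4\one[\delta_X<\eta])$ times the $\Et_X$-expected number of critical tests of $X$ containing $j$. Therefore
\[
 N_{\rm root}\ \le\ 32B^3\ln(1/\delta_0)+32B^7H\phi(\eta)/\delta_0\ \le\ B^4.
\]
The last step uses $H\le 2B^5$ and $\phi(\eta)/\delta_0=O(b^2B^{-13})$.\qed

\subsection{Lower bounds on the value}

\begin{lemma}[Tasks that are not hard]\label{lemEasy}
If a regular task $X$ is not hard and $\delta_X\ge\eta'$, then $V_X\ge2^{-B}$.
\end{lemma}

\para{Proof}
Let $X$ have window $w$ of type $g$, and write $\delta=\delta_X$. All probabilities are conditional on its known coins. Call a marked level {\em clean} if no test of $X$ containing it is critical or has density below $\delta/(8r)$.

Under $\Et_X$, the level lies in a critical test with probability at most $1/4$. For each of the at most $2r$ tests containing it, the density is below $\delta/(8r)$ with probability at most $1/(8r)$, by the tower property. So the expected fraction of clean levels in $w$ is at least $\delta/2$. With probability at least $\delta/4$, this fraction is at least $\delta/4$.

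In that event, the number of windows of type $g-D$ that contain clean levels is at least
\[
 (\delta/4)B^D=(\delta/4)\,2^{b^2/8}\ \ge\ 2^{b^2/16}=r^D .
\]
Hence some window $v\subseteq w$ of type greater than $g-D$ has at least $r$ subwindows containing clean levels. The inner calls with window $v$ have $t\le r$ sweeps in total. Choose $t$ of these subwindows, $u_1,\dots,u_t$, ordered upward. By \eqref{eqTest}, each test with one of these windows has value at least $q\delta/(16r)$.

There are at most $DB^{D+r}$ choices of $(v,u_1,\dots,u_t)$. Fix a most likely one and apply Lemma~\ref{lemComp} to the sweeps. Since $\lambda\ge B^{-D}$,
\[
 V_X\ \ge\ \frac{\delta}{4DB^{D+r}}\Big(\frac{q\delta}{16rB^D}\Big)^{r}\ \ge\ 2^{-O(b^2r)}\ \ge\ 2^{-B}.
\]
\qed

\begin{lemma}[General tasks]\label{lemInd}
Let $X$ be a regular task with $\delta_X\ge\eta'$ and $N_X\le B^4$, of type at least $D(1+4N_X)$. Then $V_X\ge2^{-B(1+4rN_X)}$.
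\end{lemma}

\para{Proof}
We use induction on the type $g$ of $X$. Write $\delta=\delta_X$ and $N=N_X$, and let $w$ be the window of $X$. By Lemma~\ref{lemEasy} we may assume that $X$ is hard. Then $1\le\beta_X\le N\le B^4$. This forces $\delta\ge\eta$ and $g\ge5D$, so $X$ has children. Their windows have size $l=|w|B^{-2D}$.

Each of the $B^D$ windows $v\subset w$ of type $g-D$ is the window of the same number $t\le r$ of inner calls. List the marked levels of $v$ from bottom to top. A {\em start} is a position $i$ in one of these lists such that position $i+(t-1)l$ exists. For a start, let $u_k$ be the window of type $g-2D$ containing the level in position $i+(k-1)l$. These windows are distinct and ordered upward. Let $X_k$ be the child formed by the $k$-th call with window $v$ and the window $u_k$.

The expected number of starts is at least $|w|(\delta-rB^{-D})$. For fixed $k$, different starts use different marked levels. This has two consequences.
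\begin{itemize}
\item By \eqref{eqN}, the sum of $\sum_kN_{X_k}$ over all starts has expectation at most $|w|\delta(N-1)$. By Markov's inequality, the expected number of starts with $\sum_kN_{X_k}>N-\frac12$ is at most $|w|\delta(1-\frac1{2N})$.
\item The expected number of starts with $\delta_{X_k}<\eta'$ for some $k$ is at most $r\eta'|w|$.
\end{itemize}
Both $rB^{-D}$ and $r\eta'$ are at most $\delta/(8B^4)$. So the expected number of remaining starts is at least $|w|\delta/(4N)$. There are never more than $|w|$ starts. Hence, with probability at least $\delta/(4B^4)$, there is a tuple $(u_1,\dots,u_t)$ with
\[
 \sum_kN_{X_k}\le N-\tfrac12\qquad\text{and}\qquad\delta_{X_k}\ge\eta'\ \text{ for all }k.
\]
Each $X_k$ then satisfies the induction hypothesis, because $g-2D\ge D(1+4(N-\frac12))$.

Fix a most likely tuple among the at most $B^{2Dr}$ possible ones. Lemma~\ref{lemComp}, with $\lambda=B^{-2D}$, gives
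\[
 V_X\ \ge\ \frac{\delta}{4B^4}\,B^{-4Dr}\,2^{-B(r+4r(N-1/2))}\ \ge\ 2^{-B(1+4rN)},
\]
since the first two factors have product $2^{-O(b^2r)}\ge2^{-B}$.\qed

\para{Proof of Theorem~\ref{thStop}}
There is nothing to prove if the root task has density below $\delta_0$. Otherwise $N_{\rm root}\le B^4$ by Lemma~\ref{lemEnt}, and $h\ge B^5\ge D(1+4B^4)$. Lemma~\ref{lemInd} gives $V_{\rm root}\ge2^{-B(1+4rB^4)}\ge2^{-B^6}$. So the right side of the claimed inequality is at least 1.\qed

\section{Unavoidable Waste}\label{secWaste}

Fix a deterministic server in the filling game, and let the client use the order of Section~\ref{secOrder}. Put
\[
 \eps_1=\delta_0\,2^{-B^6-1},\qquad \eps_2=\tfrac14\,\eps_1^{3(H-h_0)}\ \ge\ 8\eps .
\]

\subsection{Few intervals are repaired in one call}

Consider a call $C$ of type $h\ge h_0$ that is about to start at a node $z$ of level $i$. Condition on the past, and fix $0<\rho\le1/2$. A {\em candidate} of level $j$, for $j$ in the window of $C$, is a dyadic interval of length $\lambda_j$ with two properties at the start of $C$:
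\begin{itemize}
\item Its uncovered fraction lies in $(\rho/2,\rho]$.
\item It meets only cells of leaves below a single node of level $j$ in the subtree of $z$. This node is its {\em label}.
\end{itemize}
A candidate is {\em repaired} if, at the end of $C$, it still meets only cells of leaves below its label, and its uncovered measure is at most $\eps_1$ times what it was.

\begin{lemma}[Repair]\label{lemRepair}
The expected total length of the repaired candidates is at most $8\delta_0GB^h\Delta^{T-i}$.
\end{lemma}

\para{Remarks}
We follow a random uncovered point and apply Theorem~\ref{thStop} along its path. The difficulty is that the repair of an interval may depend on coins below its label, which marks may not do. The large branching $\Delta$ lets us remove this dependence by a sequential coupling, of the kind introduced by Marton \cite{Mar86}.

\para{Proof}
{\em Step 1: A random hole.}
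Let $R$ be the uncovered part of the union of the candidates at the start of $C$. We may assume that it is not empty. Candidates are nested or disjoint, and each is at least half covered by cells of leaves below $z$. Hence $|R|\le2\rho G\Delta^{T-i}$.

Choose $e$ uniformly in $R$, independently of the coins. The candidates containing $e$ form a chain. Each contains a cell, so their labels lie on one path from $z$. Extend this path from the lowest label, uniformly at random, to the last level of the window. Let $s_j=1$ if $e$ lies in a repaired candidate of level $j$, and $s_j=0$ otherwise. A candidate $I$ has $|I\cap R|\ge\rho|I|/2$. So the expectation in the lemma is at most
\[
 \frac2\rho\,|R|\,B^h\,\E\avg_js_j\ \le\ 4GB^h\Delta^{T-i}\,\E\avg_js_j .
\]
It suffices to prove $\E\avg_js_j\le2\delta_0$.

Say that level $j$ {\em fails} if, at the end of $C$, the point $e$ is not in a cell of a leaf below the path node of level $j$. By the definition of repair,
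\begin{equation}\label{eqFail}
 \E\avg_js_j\one[j\text{ fails}]\ \le\ \eps_1 .
\end{equation}

Let $I$ be a candidate of level $j$, and $y$ a child of its label. The points of $R\cap I$ that lie in candidates labelled in the subtree of $y$ have measure at most $2\rho G\Delta^{T-j-1}$. Also $|R\cap I|\ge\rho\Delta^{T-j}/4$. The random extension adds probability at most $1/\Delta$. Thus
\begin{equation}\label{eqSpread}
 \Pr[y\text{ is on the path}\mid e\in I]\ \le\ 9G/\Delta .
\end{equation}

{\em Step 2: The server defines a rule.}
The potential calls of $C$ at path nodes form the tree of Section~\ref{secStop}. Call their coins {\em path coins}. There are at most $L=2^{B^6}$ of them, since $2(4B)^H\le L$. By induction on the type, a blocked call never applies its action to the exit on the path. So every executed call on the path is open.

Suppose that $e$ is covered during $C$ by a leaf whose last common node with the path has level $k$. At that moment an unskipped call $c_0$ of type 0 is running at this node. Let $c$ be the last call in the list whose coin has been tossed by then. The sweeps containing $c_0$ are still running, so $c$ is not in a later sweep of any of its ancestors. Hence $c=c_0$, or the window of $c$ lies below level $k$. In both cases, stopping at $c$ saves all levels up to $k$.

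Define a rule by stopping at this $c$, and never stopping if $e$ stays uncovered. For fixed values of the other coins, the decision to stop at $c$ depends only on the path coins up to $c$ in the list. Indeed, one can run $C$ until it asks for a later path coin. Every level lost by this rule fails.

{\em Step 3: Decoupling.}
A {\em simulation} has a random seed and an independent family $\xi$ of fresh coins, one for each original coin and with the same bias. When the run of $C$ asks for a coin, the simulation reads its fresh counterpart. It then supplies a value determined by the seed and the fresh coins read so far. The run must keep its original law.

For a candidate $I$, let $\mathcal C_I$ be the set of coins of the potential calls of $C$ located at the label of $I$ or at its ancestors. Thus $|\mathcal C_I|\le L$. Going from larger to smaller candidates, we construct a simulation for $I$ with the following property. For each candidate $J\supseteq I$, whether $J$ is repaired is determined by the seed and the fresh coins in $\mathcal C_J$.

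Start with the simulation for the next larger candidate, or with the trivial simulation if there is none. Condition on its seed. Whether $I$ is repaired is a Boolean function of $\xi$. Fixing the coins outside $\mathcal C_I$ leaves a Boolean function $F$ of the coins in $\mathcal C_I$. So $F$ is a random variable determined by the coins outside $\mathcal C_I$, with at most $2^{2^L}$ values.

Now draw $F$ first, from its law, and add it to the seed. Generate $\xi$ online from a new family $\xi'$, as follows. Coins in $\mathcal C_I$ are copied. Any other coin, when asked for, is drawn from its conditional law given $F$ and the coins generated so far. Using further seed randomness, couple it with its counterpart in $\xi'$ so that they differ with the least possible probability. The joint law of $F$ and the generated coins is the same as before. So we have a simulation, in which the repair of $I$ is given by $F$ applied to the coins of $\xi'$ in $\mathcal C_I$. The property for larger candidates $J$ persists because $\mathcal C_J\subseteq\mathcal C_I$.

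Let $d_\nu$ be the probability that this step changes the coin $\nu$. By the chain rule, the expected relative entropies of the conditional laws with respect to the original coin law sum to at most the entropy of $F$. Pinsker's inequality and Jensen's inequality then give $\sum_\nu d_\nu^2\le2^L$.

For $\nu\notin\mathcal C_I$, let $\pi_\nu$ be the probability that $\nu$ is a path coin, given $e\in I$. Then $\sum_\nu\pi_\nu\le L$, and $\pi_\nu\le9G/\Delta$ by \eqref{eqSpread}. Given $e\in I$, the path is independent of the simulation for $I$. By Cauchy--Schwarz, the step for $I$ changes a path coin with probability at most
\[
 \sum_\nu\pi_\nu d_\nu\ \le\ \sqrt{9GL2^L/\Delta}.
\]
Later steps preserve the law of this step, and at most $T$ candidates contain $e$. So in the simulation for the smallest candidate containing $e$, some path coin is changed with probability at most
\[
 T\sqrt{9GL2^L/\Delta}\ \le\ \eps_1 .
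\]

{\em Step 4: Conclusion.}
Use this last simulation. Fix $e$, the path, the seed, and all fresh coins other than the path coins. The $s_j$ are now marks in the sense of Section~\ref{secStop}, as functions of the fresh path coins. Use the rule of Step 2, except that it never stops once a path coin has been changed. Every lost level fails unless such a change occurs.

Average over what was fixed. By \eqref{eqFail} and Step 3, $\E\avg_js_j\one[j\text{ is lost}]\le2\eps_1$. Theorem~\ref{thStop} gives
\[
 \E\avg_js_j\le\delta_0+2^{B^6}\cdot2\eps_1=2\delta_0 .
\]
\qed

\subsection{Proof of Theorem~\ref{thWaste}}

Suppose that the waste is below $\eps\Delta^T$ for every outcome of the coins. Call a named interval {\em dense} if its final uncovered fraction is at most $\eps_2$. We bound the expected total length of the dense intervals in two ways.

\para{Lower bound}
By Lemma~\ref{lemOrder}$(a)$, the expected fraction of full nodes on each level is at least $1-4q$. So the named intervals of that level have expected total length at least $\frac38\Delta^T$. They are disjoint, so those that are not dense have total length at most $\eps\Delta^T/\eps_2\le\frac18\Delta^T$. Summed over the levels, the dense intervals have expected total length at least $\frac14T\Delta^T$.

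\para{Upper bound}
Let $I_x$ be dense, with $x$ of level $j$. It receives cells only from leaves below $x$. By Lemma~\ref{lemOrder}$(b)$, one call of type $h_0$ through $x$ covers at most $\Delta^{T-j}/8=|I_x|/4$ of it. Consider the first such call after which $I_x$ is at least half covered. At its end, the uncovered fraction lies in $[\frac14,\frac12]$.

By Lemma~\ref{lemOrder}$(c)$, at most $3(H-h_0)$ later calls bring this fraction down to at most $\eps_2$. By the choice of $\eps_2$, one of them multiplies it by at most $\eps_1$. At the start of the first call that does so, the fraction lies in $(\eps_2,\frac12]$. So $I_x$ is a repaired candidate for this call, for some $\rho\in\{2^{-1},2^{-2},\dots,2^{-B^7}\}$.

Sum Lemma~\ref{lemRepair} over these values of $\rho$ and over all calls of types $h_0\le h<H$. For type $h$ there are $T/B^h$ windows. A window with top $i$ has $\Delta^i$ nodes at its top, each with at most $4^{H-h}$ calls. Since $4^{H-h_0}=64G^2$, the expected total length of the dense intervals is at most
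\[
 B^7\sum_{h=h_0}^{H-1}4^{H-h}\cdot8\delta_0G\,T\Delta^T
 \ \le\ 2^{10}B^7G^3\delta_0\,T\Delta^T
 \ =\ 2^{10+7b-b^2/100}\,T\Delta^T .
\]
For large $b$ this is less than $\frac14T\Delta^T$, contradicting the lower bound. This proves Theorem~\ref{thWaste}, and with it Theorem~\ref{thMain}.\qed

\section{Outlook and Open Problems}\label{secOpen}

\para{The exact order}
Theorem~\ref{thMain} rules out an upper bound of $O(\log\log n)$ on $\Km-\KM$, but does not determine the true order. It would be particularly interesting to know whether some fixed power of $\log\log n$ is an upper bound.

\para{Limits of the method}
A rule can confine itself to the topmost window that is $t$ types smaller than the root window. It then protects only a fraction $B^{-t}$ of the levels, but has about $4^t$ opportunities to reach the end of that window. Its failure probability is doubly exponentially small in $t$. For $t$ a large multiple of $b$, this defeats any bound of the form $2^{-B^{O(1)}}$. This is where the exponent 2 comes from, and a larger exponent seems to require a different order of requests.

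\para{Posteriors}
Hutter \cite{Hut06} bounds the total off-sequence error of $m$ on a computable sequence by a polynomial in its monotone complexity, using an upper bound on $M/m$. He asks whether a linear bound holds. Our theorem makes $M/m$ large at one prefix. A negative answer along these lines would need it to be large at many prefixes of the same sequence, which we have not shown.

\end{document}
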